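\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Moore}{Moore's Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Elements of order $p^2$ and Moore's conjecture for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a profinite ring, $\Gamma$ a profinite group and $H$ an open subgroup. Suppose that $H$
contains all elements of order $p$ whenever the prime $p$ is not invertible in $R$. Aljadeff proved
that a profinite $[[R\Gamma]]$-module is then projective as soon as it is projective over $[[RH]]$.
He proved the same for strongly graded rings over abstract groups, under a hypothesis on the torsion
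in a profinite completion.

We give a short proof of both theorems in their full generality. It uses neither Chouinard's theorem
nor Serre's theorem on products of Bocksteins. Instead we compare two explicit exact sequences
attached to an element of order $p^2$ in a finite group.
\end{abstract}

\section{Introduction.}

A projective module over a group ring stays projective over every subgroup, but projectivity need
not ascend from a subgroup of finite index. The trivial module $\ZZ$ of a group of prime order
already shows this. Moore's conjecture predicts that elements of prime order outside the subgroup
are the only obstacle.

Let $R$ be a ring with $1$. A strongly graded ring over $R$ is a ring
$R(\Gamma)=\bigoplus_{\gamma\in\Gamma}R_\gamma$ with $R_1=R$ and $R_\gamma R_\delta=R_{\gamma\delta}$.
Group rings and crossed products are examples. For a subgroup $H$ of finite index, we say that
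$(\Gamma,H,R)$ satisfies \emph{Moore's condition} if each $x\neq1$ in $\Gamma$ either has
$\langle x\rangle\cap H\neq\{1\}$ or has finite order invertible in $R$.

\begin{Moore}[see \cite{C,Al}]
If $(\Gamma,H,R)$ satisfies Moore's condition, then an $R(\Gamma)$-module whose restriction to
$R(H)$ is projective is itself projective.
\end{Moore}

Our purpose is to give a simpler proof of the two main theorems of Aljadeff's paper \cite{Al}. The
first is the profinite form of the conjecture.

\begin{theorem}[{\cite[Theorem 1.9]{Al}}]\label{profinite}
Let $R$ be a profinite ring, $\Gamma$ a profinite group and $H$ an open subgroup such that
$(\Gamma,H,R)$ satisfies Moore's condition. A profinite $[[R\Gamma]]$-module which is projective
over $[[RH]]$ is projective over $[[R\Gamma]]$.
\end{theorem}

For the second, let $\Gamma$ be an abstract group and $H$ a subgroup of finite index. Let $\Sigma$
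be a nonempty family of normal subgroups of finite index in $\Gamma$, all contained in $H$, such
that the intersection of any two members contains a member. Write
$\wh\Gamma=\varprojlim_{N\in\Sigma}\Gamma/N$ and $\wh H=\varprojlim_{N\in\Sigma}H/N$, and let
$\phi:\Gamma\to\wh\Gamma$ be the canonical map.

\begin{theorem}[{\cite[Theorem 3.1]{Al}}]\label{abstract}
Suppose that, for every prime $p$, each element of order $p$ in $\wh\Gamma\setminus\wh H$ is
conjugate to $\phi(x)$ for some $x\in\Gamma$ of order $p$. Then Moore's conjecture is true for
$(\Gamma,H,R)$, for every ring $R$ and every strongly graded ring $R(\Gamma)$.
\end{theorem}

If $\Sigma$ consists of all normal subgroups of finite index contained in $H$, then $\wh\Gamma$ is
the full profinite completion. So Theorem~\ref{abstract} contains the following statement.

\begin{corollary}[{\cite[Theorem 1.4]{Al}}]
Suppose that each element of prime order in the profinite completion of $\Gamma$ is conjugate to the
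image of an element of $\Gamma$ of the same order (for example, suppose the completion is torsion
free). Then Moore's conjecture is true for $\Gamma$, with $H$ and $R$ arbitrary.
\end{corollary}

\noindent{\it Remarks.}
\begin{enumerate}
\item The proofs in \cite{Al} combine a compactness argument with Chouinard's theorem that
projectivity is detected on elementary abelian subgroups \cite{C}, in the form given by Aljadeff and
Ginosar \cite{AG}. That theorem rests on Serre's theorem on the vanishing of a product of Bocksteins
\cite{Se}.

\item For integral group rings, Aljadeff and Meir \cite[Sections 1 and 2]{AM} give a more direct
argument. They reduce to a normal subgroup of prime index and use the nilpotency of its Bockstein in
a finite quotient. This nilpotency is again quoted from Serre.

\item Serre proved his theorem with Steenrod operations. Okuyama and Sasaki \cite{OS} later proved it
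with the Evens norm.

\item Theorem~\ref{profinite} implies Serre's equality $\cd_p\Gamma=\cd_pH$ for a profinite group
$\Gamma$ without elements of order $p$ (see \cite{Al}). For this consequence, which concerns the
trivial module, Haran \cite{Ha} gave a proof without Steenrod operations.
\end{enumerate}

We keep the compactness step, which leads to a finite quotient $G$ satisfying Moore's condition, and
replace the rest. The idea is as follows. If a prime $p$ divides the index and is not invertible in
$R$, then Moore's condition forces $G$ to have an element of order $p^2$. Such an element rotates a
$p^2$-gon and a $p$-gon, and the first polygon covers the second with degree $p$. By induction on
$|G|$, the two polygons yield two dimension shifting isomorphisms on $\Ext^1(M,-)$, and these differ
by a power of $p$. Hence the index acts invertibly on $\Ext^1(M,-)$. But the index also annihilates it.

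Apart from the definitions and standard properties of projective modules, the proof needs only
Sylow's theorem, the K\"unneth formula for free abelian groups and dimension shifting. It involves
no cohomology operations, cohomology rings or spectral sequences, and it treats abstract and
profinite modules together.

The ingredients of the construction are classical. Tensor induction of complexes underlies the Evens
norm \cite{Ev} and Serre's theorem on the cohomological dimension of abstract groups (see
\cite{Sw}). In topological language, our comparison map is the coordinatewise $p$-th power between
the unit spheres of two induced representations, and the resulting relation between Euler classes is
an instance of the multiplicativity of the Evens norm. Power maps of this kind are familiar in the
study of Borsuk--Ulam theorems (see \cite{Ba} and \cite[Section 6]{Cr}). Tensoring a module with a
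cellular chain complex and applying induction to the stabilizers is also a known device (see
\cite[Section 4]{AM}). Our contribution is the observation that this one map suffices for
Aljadeff's theorems.

Section~2 fixes notation and contains the reduction to a finite quotient. The main argument is in
Section~3. Theorems~\ref{profinite} and~\ref{abstract} are deduced in Section~4.

\section{Terminology, Preliminaries and a Reduction.}

Fix the ring $R$, and call a prime \emph{bad} if it is not invertible in $R$. For a group $\Gamma$
and a subgroup $H$, consider the condition
\[
\text{every element of $\Gamma$ whose order is a bad prime lies in $H$.}\tag{$*$}
\]
Moore's condition clearly implies $(*)$, and we shall use nothing more. If $(\Gamma,H)$ satisfies
$(*)$, so does $(T,T\cap H)$ for every subgroup $T$. So does $(\Gamma,H_0)$, where $H_0$ denotes the
intersection of the conjugates of $H$, because conjugation preserves orders.

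The next lemma is a form of the compactness argument of \cite{Al}.

\begin{lemma}\label{compact}
Let $\Gamma$ be a profinite group and $H$ an open subgroup such that $(\Gamma,H)$ satisfies $(*)$.
Then $\Gamma$ has an open normal subgroup $N\leq H$ such that $(\Gamma/N,H/N)$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The set
\[
S=\{x^p:\ x\in\Gamma\setminus H_0,\ \ p\text{ a bad prime dividing }[\Gamma:H_0]\}
\]
is a finite union of compact sets, and $1\notin S$ by $(*)$. Choose an open normal subgroup
$N\leq H_0$ disjoint from $S$. Suppose that $xN$ has bad prime order $p$ and $x\notin H_0$. Then
$xH_0$ has order $p$ as well, so $p$ divides $[\Gamma:H_0]$ and $x^p\in S\cap N$, which is impossible.
\end{proof}

From now until the end of Section~3 we work in either of two settings.
\begin{enumerate}
\item[(a)] $\Lambda=R(\Gamma)$ is a strongly graded ring, $N$ is a normal subgroup of finite index in
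$\Gamma$, and modules are arbitrary left modules.
\item[(b)] $\Lambda=[[R\Gamma]]$ is a complete group ring, $N$ is an open normal subgroup of
$\Gamma$, modules are profinite left modules, and homomorphisms are continuous.
\end{enumerate}
In both settings $\Lambda=\bigoplus_{g\in G}\Lambda_g$ is strongly graded by the finite group
$G=\Gamma/N$. The component $\Lambda_{\gamma N}$ is $R_\gamma R(N)$ in (a) and $\gamma[[RN]]$ in (b).
For a subgroup $L=T/N$ of $G$ put $\Lambda_L=\bigoplus_{g\in L}\Lambda_g$. This is $R(T)$ or
$[[RT]]$, so it is a ring of the same kind.

We use two standard facts (see \cite[Chapters 5 and 6]{RZ} for profinite modules). First, the modules
form an abelian category with enough projectives, so $M$ is projective if and only if
$\Ext^1_\Lambda(M,A)=0$ for all modules $A$. Second, restriction to $\Lambda_L$ preserves
projectives, because $\Lambda$ is a finitely generated projective $\Lambda_L$-module (a free one in
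(b)).

A \emph{lattice} is a $\ZZ G$-module $U$ which is free of finite rank over $\ZZ$. For a
$\Lambda$-module $M$ we make $M\otimes U=M\otimes_\ZZ U$ into a $\Lambda$-module by
\[
r(m\otimes u)=rm\otimes gu\qquad(r\in\Lambda_g).
\]
As an abelian group this is a finite direct sum of copies of $M$, and in (b) it carries the product
topology. We have $M\otimes\ZZ=M$ for the trivial lattice $\ZZ$. A bounded exact sequence of lattices
splits over $\ZZ$, so it stays exact after tensoring with $M$.

A \emph{signed basis} of a lattice is a $\ZZ$-basis which $G$ permutes up to sign. The
\emph{stabilizer} of a basis element $b$ is the subgroup $\{g\in G: gb=\pm b\}$. We need the following
version of Frobenius reciprocity.

\begin{lemma}\label{induce}
Let $M$ be a $\Lambda$-module and $U$ a lattice with a signed basis. If $M$ is projective over
$\Lambda_L$ for every stabilizer $L$, then $M\otimes U$ is projective over $\Lambda$.
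\end{lemma}

\begin{proof}
Treating each orbit separately, we may assume $U=\bigoplus_t\ZZ\,tb$, where $b$ has stabilizer $L$
and $t$ runs over representatives of $G/L$. The $\Lambda_L$-module $M\otimes b$ is $M$ twisted by the
automorphism of $\Lambda_L$ which multiplies each $\Lambda_g$ by the sign in $gb=\pm b$. It is
therefore projective. So it is enough to show that restriction
\[
\Hom_\Lambda(M\otimes U,A)\longrightarrow\Hom_{\Lambda_L}(M\otimes b,A)
\]
is bijective for every $\Lambda$-module $A$, for then the left side is exact in $A$.

For each $t$ write $1=\sum_i a_{ti}a'_{ti}$, a finite sum with $a_{ti}\in\Lambda_t$ and
$a'_{ti}\in\Lambda_{t^{-1}}$. This shows that $M\otimes tb=\Lambda_t(M\otimes b)$, so restriction is
injective. Given a $\Lambda_L$-map $f:M\otimes b\to A$, define an additive map $F:M\otimes U\to A$,
continuous in (b), by
\[
F(y)=\sum_i a_{ti}f(a'_{ti}y)\qquad(y\in M\otimes tb).
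\]
If $r\in\Lambda_g$ with $g\in tL$, then $a'_{ti}r\in\Lambda_L$, and hence $F(ry)=rf(y)$ for all
$y\in M\otimes b$. Since the elements $ry$ span $M\otimes U$, the map $F$ is $\Lambda$-linear and
extends $f$.
\end{proof}

\section{Finite groups.}

\begin{theorem}\label{finite}
Let $\Lambda$ and $G$ be as in Section~2, and let $J$ be a subgroup of $G$ such that $(G,J)$
satisfies $(*)$. Then a $\Lambda$-module $M$ which is projective over $\Lambda_J$ is projective over
$\Lambda$.
\end{theorem}

The proof depends on one construction, which involves neither $\Lambda$ nor $M$.

\begin{lemma}\label{polygons}
Let $p$ be a prime and $G$ a finite group with an element of order $p^2$. Put $n=|G|/p^2$. There is a
commutative diagram of lattices with exact rows
\[
\begin{array}{ccccccccccccc}
0&\to&\ZZ&\to&X_{2n}&\to&\cdots&\to&X_1&\to&\ZZ&\to&0\\[2pt]
 & &\big\downarrow\rlap{$\scriptstyle p^n$}& &\big\downarrow& & & &\big\downarrow& &
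 \big\downarrow\rlap{$\scriptstyle 1$}& & \\[2pt]
0&\to&\ZZ&\to&Y_{2n}&\to&\cdots&\to&Y_1&\to&\ZZ&\to&0
\end{array}
\]
in which each $X_i$ and each $Y_i$ has a signed basis whose stabilizers are all proper subgroups
of $G$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{finite}]
We use induction on $|G|$. For a proper subgroup $L$ of $G$, the pair $(L,L\cap J)$ satisfies $(*)$
and $M$ is projective over $\Lambda_{L\cap J}$. So $M$ is projective over $\Lambda_L$ for all proper
subgroups $L$.

Let $A$ be a $\Lambda$-module and put $E=\Ext^1_\Lambda(M,A)$. Consider the maps
$\ZZ\to\ZZ[G/J]\to\ZZ$ given by the sum of the cosets and by the augmentation. Their composite is
$[G:J]$. Thus multiplication by $[G:J]$ on $M$ factors through $M\otimes\ZZ[G/J]$, which is
projective by Lemma~\ref{induce}, and so $[G:J]E=0$. To prove $E=0$, it now suffices to show that
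every prime $p$ dividing $[G:J]$ acts bijectively on $E$.

This is clear if $p$ is invertible in $R$, so let $p$ be bad. Since $p$ divides $[G:J]$, a Sylow
$p$-subgroup of $G$ has an element outside $J$. By $(*)$ its order is at least $p^2$, so
Lemma~\ref{polygons} applies. Tensor the diagram of that lemma with $M$. The rows stay exact, both
ends become $M$, and all the terms in between are projective by Lemma~\ref{induce}. The iterated
connecting homomorphisms of the two rows are therefore isomorphisms
\[
\delta_X,\ \delta_Y:\ E=\Ext^1_\Lambda(M,A)\longrightarrow\Ext^{2n+1}_\Lambda(M,A).
\]
By naturality, $\delta_Y(\xi)=\delta_X(p^n\xi)$ for all $\xi\in E$. Hence $p^n$, and with it $p$,
acts bijectively on $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{polygons}]
Let $\sigma\in G$ have order $p^2$ and put $C=\langle\sigma\rangle$, so that $[G:C]=n$. Let $D$ be
either $\{1\}$ or $\langle\sigma^p\rangle$. We construct a complex $K(D)$. The two choices of $D$
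will give the two rows.

For each left coset $\omega\in G/D$ take a letter $v_\omega$ of degree $1$ and a letter $e_\omega$ of
degree $2$. Form the graded commutative ring over $\ZZ$ which is exterior on the $v_\omega$ and
polynomial on the $e_\omega$. The group $G$ acts on this ring by left translation of the indices.
Since $\sigma$ normalizes $D$, it acts on $G/D$ from the right, and we define a graded derivation
$d$ of degree $-1$ by
\[
dv_\omega=1,\qquad de_\omega=v_{\omega\sigma}-v_\omega.
\]
Then $d^2=0$ and $d$ commutes with $G$, as one sees on the generators.

Say that the letters $v_\omega,e_\omega$ \emph{lie over} the coset $c\in G/C$ if $\omega\subset c$.
Let $K_c$ be the span of $1$ and the letters over $c$. Right multiplication by $\sigma$ permutes the
cosets $\omega\subset c$ in a single cycle. So $K_c$ is the augmented cellular chain complex of a
circle with vertices $v_\omega$ and edges $e_\omega$, placed in degrees $0,1,2$. Its homology is
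infinite cyclic, generated in degree $2$ by
\[
z_c=\sum_{\omega\subset c}e_\omega.
\]

Let $K(D)$ be the span of the monomials which have at most one factor over each $c\in G/C$. It is
stable under $G$. Once the $n$ cosets $c$ are ordered, multiplication identifies the tensor product
of complexes $\bigotimes_cK_c$ with $K(D)$. By the K\"unneth formula, the homology of $K(D)$ is
infinite cyclic, generated in the top degree $2n$ by
\[
z(D)=\prod_{c\in G/C}z_c.
\]
The $z_c$ commute with one another and are permuted by $G$, so $G$ fixes $z(D)$. As
$K(D)_0=\ZZ\cdot1$, we obtain an exact sequence of lattices
\[
0\to\ZZ\xrightarrow{\ 1\mapsto z(D)\ }K(D)_{2n}\to\cdots\to K(D)_1\to\ZZ\to0.
\]

The monomials, with their factors in the chosen order, form a signed basis of each $K(D)_i$. Let $b$
be one of positive degree, and let $xD$ be the index of one of its factors. The element
$x\sigma x^{-1}$ sends that letter to the letter of the same degree with index $x\sigma D\neq xD$.
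This is a different letter over the same coset $xC$, so it does not occur in $b$. Hence
$x\sigma x^{-1}b\neq\pm b$, and the stabilizer of $b$ is proper.

Finally, put $X=K(\{1\})$ and $Y=K(\langle\sigma^p\rangle)$. The projection
$G\to G/\langle\sigma^p\rangle$ commutes with the left action of $G$ and the right action of
$\sigma$. Applied to the indices, it gives a ring homomorphism which commutes with $G$ and with $d$,
and which carries $X$ into $Y$. It sends $1$ to $1$. Because the projection is $p$-to-one, it sends
each $z_c$ of $X$ to $p$ times the corresponding element of $Y$. Therefore it sends $z(\{1\})$ to
$p^nz(\langle\sigma^p\rangle)$, as required.
\end{proof}

\section{Profinite groups and abstract groups.}

\begin{proof}[Proof of Theorem~\ref{profinite}]
Choose $N$ as in Lemma~\ref{compact}, and apply Theorem~\ref{finite} in setting (b) with
$G=\Gamma/N$ and $J=H/N$.
\end{proof}

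\begin{proof}[Proof of Theorem~\ref{abstract}]
Assume that $(\Gamma,H,R)$ satisfies Moore's condition. If $x\in\Gamma$ has bad prime order, then
$x\in H_0$. The members of $\Sigma$ lie in $H_0$, so there is a projection $\wh\Gamma\to\Gamma/H_0$,
and $\wh H$ is the preimage of $H/H_0$. All conjugates of $\phi(x)$ lie in the kernel of this
projection, and hence in $\wh H$. The hypothesis of the theorem now shows that $(\wh\Gamma,\wh H)$
satisfies $(*)$.

By Lemma~\ref{compact}, $\wh\Gamma$ has an open normal subgroup $W\leq\wh H$ such that
$(\wh\Gamma/W,\wh H/W)$ satisfies $(*)$. Put $N=\phi^{-1}(W)$. Since $\phi$ has dense image and
$\phi^{-1}(\wh H)=H$, this pair is isomorphic to $(\Gamma/N,H/N)$. Apply Theorem~\ref{finite} in
setting (a).
\end{proof}

\noindent{\it Final Remark.}~~Lemma~\ref{polygons} says nothing about groups of exponent $p$. For odd
$p$ these need not be abelian, and a proof of Chouinard's theorem, or of Serre's theorem on
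Bocksteins, has to deal with them. We do not reprove those theorems. They can be avoided here because,
for a bad prime $p$, Moore's condition puts every subgroup of exponent $p$ inside the subgroup over
which the module is already projective.

\end{document}
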